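\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\ro}{\varrho}

\begin{document}

\title[Short intervals containing primes in arithmetic progressions]{Short intervals containing primes in arithmetic progressions by a single positivity argument.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kadiri's theorem that, for a non-exceptional modulus $q$, every reduced class has a prime in $[e^x,e^{x+\ep}]$ once $x\ge\alpha_\ep\log^2q$. The proof needs no zero-density theorem and no numerical optimization. It yields a closed formula for $\alpha_\ep$ which is smaller than each of her tabulated values.
\end{abstract}

\maketitle

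\section{Introduction.}

Let $q\ge3$ and $a$ be coprime integers and let $\ep>0$. We look for a numerical condition on $x$ which forces a prime $p\equiv a\pmod q$ to lie in $[e^x,e^{x+\ep}]$. As in \cite{Kad}, the modulus $q$ is called \emph{non-exceptional} if no Dirichlet $L$-function modulo $q$ vanishes in the region
\begin{equation}\label{region}
\sigma\ge1-\frac1{6.5\log\left(q\max(1,|t|)\right)}\qquad(s=\sigma+it).
\end{equation}
Take a probability density supported in $[x,x+\ep]$, with Laplace transform $F$. By the explicit formula, the prime exists as soon as
\[
W=\sum_{\chi\bmod q}\ \sum_{\ro}|F(1-\ro)|
\]
is a little less than $1$. Here $\ro=\beta+i\g$ runs over the non-trivial zeros of $L(s,\chi)$.

Kadiri \cite{Kad} estimates this sum by sorting the zeros according to their height and their distance to the line $\sigma=1$. She uses the theorem of Liu and Wang \cite{LW} that a region wider than \eqref{region} holds at most four zeros, McCurley's explicit zero-counting formula \cite{MC2}, and the estimates of Ramar\'e and Rumely \cite{RR} for high zeros. This leads to five error terms, which are balanced by a numerical search over three parameters for each $\ep$ and each range of $q$.

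We do not estimate $W$ directly. We suppose that $W\ge0.999$ and regard $|F(1-\ro)|/W$ as a probability distribution on the set of all the zeros. Jensen's inequality shows that the mean of $1-\beta$ is small. On the other hand, \eqref{region} prevents any one zero from carrying much mass, and then the positivity of one square shows that this mean is not small. The two bounds are incompatible, and we obtain:

\begin{theorem}\label{main}
Suppose that $q\ge3$ is non-exceptional, $(a,q)=1$ and $\ep>0$. Put
\[
Q=\max\left(40q/\ep,\ 4q,\ 2\cdot10^5\right).
\]
For every $x\ge3.8\log^2Q$, there is a prime $p\equiv a\pmod q$ with $e^x\le p\le e^{x+\ep}$. In particular, when $q\ge q_0\ge3$ it suffices that $x\ge\alpha\log^2q$, where
\begin{equation}\label{alpha}
\alpha=3.8\left(\frac{\log\max\left(40q_0/\ep,\ 4q_0,\ 2\cdot10^5\right)}{\log q_0}\right)^2 .
\end{equation}
\end{theorem}

The case $q_0=3$ is the general assertion of Theorem 1.1 of \cite{Kad}. That theorem also comes with a table of $120$ values of $\alpha$, and Table \ref{table1} shows that \eqref{alpha} is smaller in every case. For $q_0=10^{32}$ and $\ep=1.9$ we get $\alpha<4.13$, so the value $4.3060$ used there for the seven cubes problem is covered too. (That problem has since been settled by Siksek \cite{Sik}.)

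\begin{table}[htbp]
\caption{The constant \eqref{alpha}, rounded up. The value from Table 1 of \cite{Kad} is in parentheses.}\label{table1}
\footnotesize
\renewcommand\arraystretch{1.1}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$q_0\ \backslash\ \ep$ & 0.0001 & 0.001 & 0.01 & 0.1 & 1 & 10\\ \hline
$5\cdot10^4$ & 18.27 (19.228) & 14.89 (15.550) & 11.86 (12.245) & 9.18 (9.4357) & 6.84 (6.9684) & 4.84 (4.8430)\\
$10^{10}$ & 9.26 (9.8356) & 8.11 (8.5912) & 7.04 (7.4255) & 6.04 (6.3398) & 5.12 (5.3418) & 4.28 (4.4761)\\
$10^{15}$ & 7.17 (7.6121) & 6.49 (6.8799) & 5.85 (6.1816) & 5.24 (5.5174) & 4.66 (4.8905) & 4.12 (4.3256)\\
$10^{20}$ & 6.23 (6.5919) & 5.75 (6.0799) & 5.30 (5.5864) & 4.86 (5.1114) & 4.44 (4.6565) & 4.04 (4.2373)\\
$10^{25}$ & 5.70 (6.0079) & 5.33 (5.6164) & 4.98 (5.2364) & 4.64 (4.8678) & 4.31 (4.5116) & 3.99 (4.1783)\\
$10^{30}$ & 5.36 (5.6298) & 5.06 (5.3137) & 4.77 (5.0053) & 4.49 (4.7047) & 4.22 (4.4123) & 3.96 (4.1357)\\
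$10^{35}$ & 5.12 (5.3649) & 4.87 (5.0102) & 4.63 (4.8411) & 4.39 (4.5875) & 4.16 (4.3396) & 3.94 (4.1032)\\
$10^{40}$ & 4.94 (5.1688) & 4.73 (4.9414) & 4.52 (4.7181) & 4.32 (4.4989) & 4.12 (4.2839) & 3.92 (4.0776)\\
$10^{45}$ & 4.81 (5.0178) & 4.62 (4.8185) & 4.44 (4.6225) & 4.26 (4.4295) & 4.08 (4.2398) & 3.91 (4.0567)\\
$10^{50}$ & 4.70 (4.8979) & 4.54 (4.7205) & 4.37 (4.5459) & 4.21 (4.3737) & 4.05 (4.2039) & 3.90 (4.0394)\\
$10^{55}$ & 4.62 (4.8003) & 4.47 (4.6407) & 4.32 (4.4832) & 4.17 (4.3276) & 4.03 (4.1740) & 3.89 (4.0247)\\
$10^{60}$ & 4.55 (4.7192) & 4.41 (4.5742) & 4.27 (4.4308) & 4.14 (4.2890) & 4.01 (4.1488) & 3.88 (4.0121)\\
$10^{65}$ & 4.49 (4.6509) & 4.36 (4.5179) & 4.24 (4.3864) & 4.12 (4.2562) & 3.99 (4.1272) & 3.88 (4.0011)\\
$10^{70}$ & 4.44 (4.5924) & 4.32 (4.4697) & 4.21 (4.3482) & 4.09 (4.2278) & 3.98 (4.1084) & 3.87 (3.9915)\\
$10^{75}$ & 4.39 (4.5418) & 4.29 (4.4280) & 4.18 (4.3151) & 4.07 (4.2031) & 3.97 (4.0920) & 3.87 (3.9829)\\
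$10^{80}$ & 4.36 (4.4976) & 4.25 (4.3914) & 4.15 (4.2860) & 4.06 (4.1814) & 3.96 (4.0774) & 3.86 (3.9753)\\
$10^{85}$ & 4.32 (4.4587) & 4.23 (4.3591) & 4.13 (4.2603) & 4.04 (4.1621) & 3.95 (4.0645) & 3.86 (3.9684)\\
$10^{90}$ & 4.29 (4.4240) & 4.20 (4.3304) & 4.12 (4.2373) & 4.03 (4.1448) & 3.94 (4.0528) & 3.86 (3.9622)\\
$10^{95}$ & 4.27 (4.3931) & 4.18 (4.3046) & 4.10 (4.2168) & 4.02 (4.1293) & 3.93 (4.0423) & 3.85 (3.9565)\\
$10^{100}$ & 4.24 (4.3652) & 4.16 (4.2815) & 4.08 (4.1982) & 4.01 (4.1153) & 3.93 (4.0328) & 3.85 (3.9513)\\ \hline
\end{tabular}
\end{table}

The proof quotes only textbook material: Stirling's formula, the partial fraction expansion of $L'/L$, the explicit formula, and the bound $|\g|>6$ for the non-trivial zeros of $\zeta$. The hypothesis on $q$ is used once, and only through the weaker statement
\begin{equation}\label{weak}
1-\beta\ge\frac1{9.65\log Q}\quad\text{for every zero with }|\g|\le Q/q .
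\end{equation}
We chose this constant because McCurley \cite{MC1} proved $1-\beta\ge1/(9.65\log\max(q,q|\g|,10))$ for all non-real zeros and all $q$. Thus \eqref{weak} is a restriction on real zeros only.

The reduction to $W$ follows \cite{Kad}, and our weight corresponds to Rosser's repeated averaging \cite{Ros}. Positivity arguments go back to de la Vall\'ee Poussin. The idea of squaring a sum of terms $\chi(n)n^{-i\g}$ attached to many zeros is taken from Heath-Brown \cite[\S12]{HB}; see also Zaman \cite[\S7]{Zam}. They select one zero for each character in order to bound a number of characters. What appears to be new here is to take all the zeros at once, weighted by their own contribution to the explicit formula, and to conclude by Jensen's inequality.

Much more is known about the least prime when $q$ is sufficiently large: see \cite{HB}, and the recent elementary treatment by Granville \cite{Gra}. These results do not give Table \ref{table1}. The preprint \cite{OAI} asserts the far deeper result that Dirichlet $L$-functions have no zeros with $\sigma>7/8$. We make no use of it.

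\section{Preliminary lemmas.}

Replacing $\ep$ by $40q/Q\le\ep$ leaves $Q$ unchanged, so we may assume that $Q=40q/\ep$. We put
\[
T=\frac{20}{\ep}=\frac Q{2q}\ge2,\qquad h(t)=1+\frac{t^2}{T^2}.
\]
We fix $x\ge3.8\log^2Q$. Since $\log Q>12.2$, we have
\begin{equation}\label{xlarge}
x\ge46.36\log Q>565 .
\end{equation}
For a character $\chi$, let $\chi_1$ be the primitive character inducing it. Let $E(\chi)$ be $1$ if $\chi$ is principal and $0$ otherwise. We write $Z(\chi)$ for the list of zeros of $L(s,\chi_1)$ with $0<\beta<1$, repeated according to multiplicity, and $Z$ for the disjoint union of these lists over $\chi\bmod q$. Each $\ro=\beta+i\g\in Z$ thus has a character $\chi_\ro$ modulo $q$. We set $\delta=1-\beta$, and likewise $\delta'=1-\beta'$ for a second zero $\ro'=\beta'+i\g'$.

\subsection{A bound for $\Gamma'/\Gamma$.}
This inequality is known (see for instance \cite{Cha}).

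\begin{lemma}\label{gamma}
If $\Re z\ge1/2$, then $\Re\frac{\Gamma'}{\Gamma}(z)\le\log|z|$.
\end{lemma}

\begin{proof}
Stirling's formula with the Euler--Maclaurin remainder reads
\[
\frac{\Gamma'}{\Gamma}(z)=\log z-\frac1{2z}-\int_0^\infty\frac{\{u\}(1-\{u\})}{(z+u)^3}\,du .
\]
The integral has modulus at most $\frac14\int_0^\infty(|z|^2+u^2)^{-3/2}du=\frac1{4|z|^2}\le\Re\frac1{2z}$.
\end{proof}

\subsection{Sums over the zeros.}
For $\sigma>1$, let $D(s,\chi)=\Re\sum_{n\ge1}\Lambda(n)\chi(n)n^{-s}$. The next lemma is the classical inequality behind zero-free regions.

\begin{lemma}\label{basic}
For any character $\chi$ to any modulus $q\ge1$, and for $\sigma>1$,
\[
D(s,\chi)+\sum_{\ro\in Z(\chi)}\Re\frac1{s-\ro}\le\frac12\log\frac{q|s+2|}{2\pi}+E(\chi)\,\Re\frac1{s-1}.
\]
\end{lemma}

\begin{proof}
Let $q_1$ be the conductor of $\chi$. By \cite[Chapter 12]{Dav},
\[
D(s,\chi_1)+\sum_{\ro\in Z(\chi)}\Re\frac1{s-\ro}=\frac12\log\frac{q_1}\pi+\frac12\Re\frac{\Gamma'}{\Gamma}\left(\frac{s+\kappa}2\right)+E(\chi)\,\Re\frac1{s-1},
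\]
with $\kappa=2$ if $q_1=1$ and $\kappa=(1-\chi(-1))/2$ otherwise. By Lemma \ref{gamma}, the $\Gamma$-term is at most $\frac12\log(|s+2|/2)$. Since $\Re\frac z{1-z}\ge-\frac12$ for $|z|<1$, we also have
\[
D(s,\chi)-D(s,\chi_1)=-\sum_{p\mid q,\ p\nmid q_1}(\log p)\,\Re\frac{\chi_1(p)p^{-s}}{1-\chi_1(p)p^{-s}}\le\frac12\log\frac q{q_1}.\qedhere
\]
\end{proof}

Every term of the sum over the zeros is positive, so the case $q=1$ gives
\begin{equation}\label{zeta}
\sum_{n\ge1}\frac{\Lambda(n)}{n^\sigma}\le\frac1{\sigma-1}\qquad(1<\sigma\le2).
\end{equation}
The same lemma provides the only count of zeros that we need.

\begin{lemma}\label{count}
We have $\displaystyle\sum_{\ro\in Z}\frac1{h(\g)}\le\frac38\,Q\log Q$.
\end{lemma}

\begin{proof}
Take $s=T+1$. The number $d=T+1-\beta$ lies in $[T,3T/2]$, so
\[
\Re\frac1{s-\ro}=\frac1{d\,(1+\g^2/d^2)}\ge\frac2{3T\,h(\g)}.
\]
We sum Lemma \ref{basic} over $\chi\bmod q$. As $\sum_\chi D(T+1,\chi)\ge0$ by orthogonality,
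\[
\frac2{3T}\sum_{\ro\in Z}\frac1{h(\g)}\le\frac{\phi(q)}2\log\frac{q(T+3)}{2\pi}+\frac1T\le\frac{q-1}2\log Q+\frac12\le\frac q2\log Q.\qedhere
\]
\end{proof}

\subsection{The weight function.}
Let $f$ be the density of $x+U_1+U_2+U_3+U_4$, where the $U_j$ are independent and uniform on $[0,\ep/4]$. Then $f$ is of class $C^2$, is supported in $[x,x+\ep]$, and satisfies $0\le f\le4/\ep$. Its Laplace transform is
\[
F(s)=\int f(u)e^{-su}\,du=e^{-xs}\left(\frac{1-e^{-\ep s/4}}{\ep s/4}\right)^4 .
\]
We put $w(\ro)=|F(1-\ro)|$, so that $W=\sum_{\ro\in Z}w(\ro)$.

\begin{lemma}\label{weight}
For every $\ro\in Z$,
\[
w(\ro)\le e^{-x\delta}\min\left(1,\frac{2T}{5|\g|}\right)^4\le\frac{1.35\,e^{-x\delta}}{h(\g)^2}.
\]
In particular, $W$ is finite.
\end{lemma}

\begin{proof}
The first bound follows from $|(1-e^{-z})/z|\le\min(1,2/|z|)$ for $\Re z\ge0$. The second follows from $(1+v^2)\min(1,0.16/v^2)\le1.16$ with $v=\g/T$, and $1.16^2<1.35$. Lemma \ref{count} then shows that $W$ is finite.
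\end{proof}

\subsection{The explicit formula.}

\begin{lemma}\label{explicit}
If no prime $p\equiv a\pmod q$ lies in $[e^x,e^{x+\ep}]$, then $W\ge0.999$.
\end{lemma}

\begin{proof}
The classical formula for $\psi(y,\chi_1)$ \cite[Chapters 17 and 19]{Dav} converges boundedly for $e^x\le y\le e^{x+\ep}$. Integrating it against $-d\big(f(\log y)/y\big)$ gives
\[
\sum_{n\ge1}\frac{\Lambda(n)\chi_1(n)}nf(\log n)=E(\chi)-\sum_{\ro\in Z(\chi)}F(1-\ro)-\sum_{j}F(1+j).
\]
Here $-j$ runs over the trivial zeros of $L(s,\chi_1)$, which are simple and lie among $0,-1,-2,\dots$. The last sum is therefore between $0$ and $2e^{-x}$.

We multiply by $\overline{\chi(a)}$ and sum over $\chi\bmod q$. A prime $p\ge e^x$ exceeds $q$, so $\chi_1(p)=\chi(p)$. By orthogonality and our assumption, the primes contribute nothing. For the higher prime powers, \eqref{zeta} with $\sigma=3/2$ gives
\[
\sum_{\substack{p^k\ge e^x\\ k\ge2}}\frac{\log p}{p^k}\le e^{-x/4}\sum_p\sum_{k\ge2}\frac{\log p}{p^{3k/4}}\le\frac{2e^{-x/4}}{1-2^{-3/4}}\le5e^{-x/4}.
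\]
Hence, by \eqref{xlarge},
\[
1-W\le2qe^{-x}+\frac{20q}\ep\,e^{-x/4}\le Qe^{-x/4}\le Q^{-10}.\qedhere
\]
\end{proof}

\section{Main lemma.}

We show that a probability distribution on the zeros cannot be concentrated near the line $\sigma=1$ unless it gives a substantial mass to a single zero. No hypothesis on the location of the zeros is needed in this section.

\begin{lemma}\label{mainlem}
Let $0<\eta\le0.02$. Let $\mu$ be a non-negative function on $Z$ with $\sum_{\ro}\mu(\ro)=1$ and
\begin{equation}\label{spread}
\mu(\ro)\left(1+\frac\delta\eta\right)\le0.014\quad\text{for all }\ro\in Z .
\end{equation}
Suppose that $B:=\log(Q/8)+\sum_{\ro}\mu(\ro)\log h(\g)$ is finite. Then
\[
58.6\sum_{\ro\in Z}\frac{\mu(\ro)}{\eta+\delta}\le\frac9\eta+2\eta+80B .
\]
\end{lemma}

The proof consists in expanding a square:
\begin{equation}\label{square}
0\le\sum_{n\ge1}\frac{\Lambda(n)}{n^{1+\eta}}\,\Big|3+10\sum_{\ro\in Z}\mu(\ro)\chi_\ro(n)n^{-i\g}\Big|^2=9A_1+60A_2+100A_3,
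\end{equation}
where all the series converge absolutely and
\begin{align*}
A_1&=\sum_{n\ge1}\Lambda(n)n^{-1-\eta},\\
A_2&=\sum_{\ro\in Z}\mu(\ro)\,D(1+\eta+i\g,\chi_\ro),\\
A_3&=\sum_{\ro,\ro'\in Z}\mu(\ro)\mu(\ro')\,D\big(1+\eta+i(\g-\g'),\chi_\ro\overline{\chi_{\ro'}}\big).
\end{align*}
We have $A_1\le1/\eta$ by \eqref{zeta}. To $A_2$ and $A_3$ we apply Lemma \ref{basic} at points $s=1+\eta+i(t-t')$. Since $T\ge2$, such a point satisfies
\[
|s+2|^2\le3.02^2+2t^2+2t'^2\le\frac{\pi^2}4\left(T^2+t^2+t'^2\right)\le\frac{\pi^2T^2}4\,h(t)h(t'),
\]
and therefore
\begin{equation}\label{logterm}
\frac12\log\frac{q|s+2|}{2\pi}\le\frac12\log\frac Q8+\frac14\log h(t)+\frac14\log h(t').
\end{equation}

\subsection{Study of $A_2$.}
By \eqref{logterm} with $(t,t')=(\g,0)$, the logarithmic terms of Lemma \ref{basic} contribute at most $B/2$. The polar term $\eta/(\eta^2+\g^2)$ occurs only when $\ro$ is a zero of $\zeta$, and then $|\g|>6$ (see \cite[Chapter 12]{Dav}). Thus
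\begin{equation}\label{A2}
A_2\le\frac B2+\frac\eta{36}-K,\quad\text{with}\quad K:=\sum_{\ro\in Z}\mu(\ro)\sum_{\ro'\in Z(\chi_\ro)}\frac{\eta+\delta'}{(\eta+\delta')^2+(\g-\g')^2}.
\end{equation}
As $|A_2|\le A_1$, this also shows that $K$ is finite.

\subsection{Study of $A_3$.}
This time we discard the sum over the zeros in Lemma \ref{basic}. By \eqref{logterm} with $(t,t')=(\g,\g')$, the logarithmic terms again contribute at most $B/2$. The polar term occurs only when $\ro'\in Z(\chi_\ro)$. The function $d^2/(d^2+u^2)$ is non-decreasing in $d>0$, so
\[
\frac\eta{\eta^2+(\g-\g')^2}\le\left(1+\frac{\delta'}\eta\right)\frac{\eta+\delta'}{(\eta+\delta')^2+(\g-\g')^2}.
\]
We multiply by $\mu(\ro)\mu(\ro')$, apply \eqref{spread} to $\ro'$, and sum. The result is
\begin{equation}\label{A3}
A_3\le\frac B2+0.014\,K .
\end{equation}

Inserting \eqref{A2} and \eqref{A3} in \eqref{square} gives $58.6\,K\le9/\eta+2\eta+80B$. Lemma \ref{mainlem} follows on keeping only the terms $\ro'=\ro$ in $K$.\qed

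\section{Proof of Theorem \ref{main}.}

Suppose that $[e^x,e^{x+\ep}]$ contains no prime $p\equiv a\pmod q$. Then $0.999\le W<\infty$ by Lemmas \ref{weight} and \ref{explicit}. We choose
\[
\mu(\ro)=\frac{w(\ro)}W,\qquad\eta=\frac1{3\sqrt x}<0.02,
\]
and we bound from both sides the quantity
\[
M:=\sum_{\ro\in Z}\mu(\ro)\log\left(\frac Q8\,h(\g)\,e^{x\delta}\right)=B+x\sum_{\ro\in Z}\mu(\ro)\,\delta .
\]

By Jensen's inequality and Lemmas \ref{weight} and \ref{count},
\[
e^M\le\frac Q8\sum_{\ro\in Z}\mu(\ro)h(\g)e^{x\delta}\le\frac Q8\cdot\frac{1.35}{0.999}\sum_{\ro\in Z}\frac1{h(\g)}\le0.064\,Q^2\log Q .
\]
In particular $B$ is finite. Using $\log v\le v/e$ with $v=0.064\log Q$, we get
\begin{equation}\label{upper}
M\le2.024\log Q .
\end{equation}

For the lower bound, we first check \eqref{spread}. Put $y=x\delta$. By \eqref{xlarge}, $\delta/\eta=3y/\sqrt x\le y/7$, so Lemma \ref{weight} gives
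\[
\mu(\ro)\left(1+\frac\delta\eta\right)\le\frac{(1+y/7)\,e^{-y}}{0.999}\,\min\left(1,\frac{2T}{5|\g|}\right)^4 .
\]
The function $(1+y/7)e^{-y}$ decreases for $y\ge0$. If $|\g|>2T$, the right side is thus at most $5^{-4}/0.999<0.014$. If $|\g|\le2T=Q/q$, we use that $q$ is non-exceptional: \eqref{weak} and \eqref{xlarge} give $y\ge46.36/9.65>4.8$. The right side is then at most $(1+4.8/7)e^{-4.8}/0.999<0.014$.

So Lemma \ref{mainlem} applies. By the inequality of arithmetic and geometric means, every zero satisfies
\[
\frac{58.6}{\eta+\delta}+80x(\eta+\delta)\ge2\sqrt{4688\,x}\ge136.9\sqrt x .
\]
We average this with the weights $\mu(\ro)$ and use Lemma \ref{mainlem}:
\[
136.9\sqrt x\le\frac9\eta+80x\eta+2\eta+80M=\left(27+\frac{80}3+\frac2{3x}\right)\sqrt x+80M\le53.7\sqrt x+80M .
\]
Hence
\[
M\ge1.04\sqrt x\ge1.04\sqrt{3.8}\,\log Q>2.027\log Q,
\]
which contradicts \eqref{upper}. This proves the first assertion of the theorem.

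Finally, for fixed $\ep$ the ratio $\log\max(40q/\ep,4q,2\cdot10^5)/\log q$ decreases with $q$. So $3.8\log^2Q\le\alpha\log^2q$ for all $q\ge q_0$, with $\alpha$ given by \eqref{alpha}.\qed

\end{document}
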